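\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}\smallskip}

\begin{document}

\title[The sharp uniform estimate for $\db$ with real data]{The sharp uniform estimate for the $\db$-equation with real data on planar sets}
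\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30E20, 30E10; Secondary 47B20, 47B35}
\keywords{Cauchy transform, $\db$-equation, Alexander's inequality, Hankel operator, Berger--Shaw theorem.}

\begin{abstract}
Let $\Omega\subset\IC$ be an open set of area $\pi R^2$ and let $|f|\le1$. The Cauchy transform gives a solution of $\db v=f$ with $|v|\le2R$, and with $|v|\le R$ when $f\ge0$. We prove that a solution with $|v|\le R$ exists for every real $f$. The constant is sharp, and Alexander's inequality for the analytic content is thereby extended to data of variable sign. For complex $f$ we lower the constant from $2$ to $\pi/2$. The proof uses Schur's eigenvalue inequality and the Berger--Shaw theorem, and it also gives a sharp Hilbert--Schmidt estimate for Hankel operators with respect to an arbitrary measure. Finally, we show that point masses maximize the area integral of $\log^+|\fC[\mu]|$ among complex measures of given variation, where $\fC$ is the Cauchy transform. This yields the best constants in the planar Kolmogorov inequality.
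\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Throughout, $\ID_\rho=\{z:|z|<\rho\}$, $\ID=\ID_1$, and $\mathrm{d}A=\pi^{-1}\mathrm{d}x\,\mathrm{d}y$. Thus $\sqrt{A(E)}$ is the radius of a disk with the same area as $E$. For a compactly supported complex measure $\mu$ with total variation $\|\mu\|$, the \emph{Cauchy transform}
$$\fC[\mu](z)=\int\frac{\mathrm{d}\mu(w)}{z-w}$$
is defined almost everywhere. We write $\fC[f]$ when $\mathrm{d}\mu=f\dd A$. For a compact set $K$, let $\Rat(K)$ be the set of rational functions with poles off $K$, and let $R(K)$ be its closure in $C(K)$.

Let $\Omega\subset\IC$ be open with $0<A(\Omega)<\infty$, and consider the equation
\begin{equation}\label{dbar}
\db v=f\quad\text{in }\Omega,\qquad f\in L^\infty(\Omega),
\end{equation}
in the sense of distributions. One solution is $\fC[f]$, and every other one differs from it by an analytic function. The elementary inequality
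\begin{equation}\label{merg}
\int_E\frac{\mathrm{d}A(z)}{|z-w|}\le2\sqrt{A(E)}
\end{equation}
shows that $|\fC[f]|\le2\sqrt{A(\Omega)}\,\|f\|_\infty$. This estimate underlies the Hartogs--Rosenthal theorem, which says that $R(K)=C(K)$ when $A(K)=0$ (cf. \cite{Gamelin}).

If $f\ge0$, the \emph{Ahlfors--Beurling inequality} \cite{AB} replaces the constant $2$ by $1$. The case $f=1$ gives \emph{Alexander's inequality} \cite{Alexander},
\begin{equation}\label{alex}
\dist_{C(K)}(\bar z,R(K))\le\sqrt{A(K)},
\end{equation}
which is sharp for disks and leads to a proof of the isoperimetric inequality \cite{GK}. Gardiner, Ghergu and Sj\"odin \cite{GGS} extended \eqref{alex} to higher dimensions. Recently Wang and Zhang \cite{WZ} proved a sharp mean-square version of the Ahlfors--Beurling inequality. All these results concern data of one sign.

If $f$ is real and changes sign, then treating its positive and negative parts separately gives the constant $\sqrt2$. For the solution $\fC[f]$ this cannot be improved: take $f=\pm1$ on two equal tangent disks and evaluate at the point of contact. The constant $2$ for complex data is also attained, by $f=z/|z|$ on $\ID$ at $z=0$. Any improvement must therefore come from another solution of \eqref{dbar}. On the unit disk explicit kernels are available, and Kalaj \cite{Kalaj} obtained the constant $4/3$ for complex data from the Green function. For arbitrary sets we know of no bounds better than $\sqrt2$ and $2$.

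Let $c_\IR(\Omega)$ be the least $c$ such that, for every real $f$, the equation \eqref{dbar} has a solution with $\|v\|_\infty\le c\|f\|_\infty$. Define $c_\IC(\Omega)$ in the same way for complex $f$. The estimates above leave the following question open.

\begin{prob}\label{prob}
How large can $c_\IR(\Omega)$ and $c_\IC(\Omega)$ be when the area of $\Omega$ is given? In particular, does Alexander's constant $1$ remain valid for data of variable sign?
\end{prob}

We solve the problem for real data. For complex data we improve the classical bound, but we do not determine the best constant.

\begin{thm}\label{thm-main}
Let $\Omega\subset\IC$ be open with $0<A(\Omega)<\infty$. Then
$$c_\IR(\Omega)\le\sqrt{A(\Omega)}\qquad\text{and}\qquad c_\IC(\Omega)\le\frac\pi2\sqrt{A(\Omega)}.$$
The first inequality is an equality for disks. It is strict if $\Omega$ is bounded, $A(\partial\Omega)=0$, and $\overline\Omega$ is not a closed disk.
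\end{thm}

Let us outline the proof. By duality, it suffices to show that
\begin{equation}\label{dual}
\int_\Omega|\re u|\dd A\le\sqrt{A(\Omega)}\int_\Omega|\db u|\dd A,\qquad u\in C_c^\infty(\Omega).
\end{equation}
For real $u$ this follows from the coarea formula and the isoperimetric inequality. For complex $u$ that argument is not available, since $\|\db u\|_1$ does not control $\|\nabla\re u\|_1$. Instead we regard $1-\zeta u$ as the determinant of a rank-one perturbation of a normal operator. \emph{Schur's inequality}, applied after a suitable similarity, and the \emph{Berger--Shaw theorem} then bound $\int\log|1-\zeta u|\dd A$ for every $\zeta\in\IC$. An integration along the imaginary axis gives \eqref{dual}.

The same argument gives an estimate for Hankel operators. Let $\nu$ be a finite positive measure on a compact set $K$. Let $R^2(K,\nu)$ be the closure of $\Rat(K)$ in $L^2(\nu)$, and let $P$ be the orthogonal projection onto it. The \emph{Hankel operator} with symbol $g$ is $H_g=(I-P)M_gP$, where $M_g$ is multiplication by $g$. The Berger--Shaw theorem bounds the Hilbert--Schmidt norm of $H_{\bar z}$ by $\sqrt{A(K)}$. We extend this to general symbols.

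\begin{thm}\label{thm-hankel}
Let $g\in C^1(\IC)$ and suppose that $\db g$ is real on $K$. Then
$$\|H_g\|_\HS\le\|H_{\bar z}\|_\HS\,\max_K|\db g|\le\sqrt{A(K)}\,\max_K|\db g|.$$
For arbitrary $g\in C^1(\IC)$ the same inequalities hold with $\frac\pi2\max_K|\db g|$ in place of $\max_K|\db g|$.
\end{thm}

The first inequality is an equality for $g=\bar z$, whatever $K$ and $\nu$ are. It can fail when $\db g$ is not real (see Section~\ref{sec-4}).

We give two applications. The first one contains \eqref{alex} and is a sharp quantitative form of the Hartogs--Rosenthal theorem.

\begin{cor}\label{cor-rat}
Let $K$ be compact, let $g\in C^1(\IC)$, and suppose that $\db g$ is real on $K$. Then
$$\dist_{C(K)}(g,R(K))\le\sqrt{A(K)}\,\max_K|\db g|.$$
If $A(K)>0$, the constant $\sqrt{A(K)}$ is best possible exactly when $K$ is a disk up to a set of area zero. For arbitrary $g\in C^1(\IC)$ the inequality holds with the constant $\frac\pi2\sqrt{A(K)}$.
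\end{cor}

\begin{cor}\label{cor-poisson}
Let $\Omega$ be a simply connected domain of finite area, and let $f\in L^\infty(\Omega)$ be real. Then $\Delta U=f$ has a real solution $U\in C^1(\Omega)$ with
$$|\nabla U|\le\tfrac12\sqrt{A(\Omega)}\,\|f\|_\infty .$$
The constant is sharp for disks.
\end{cor}

Our last theorem concerns arbitrary complex measures. On the line, the distribution of the Cauchy transform of a sum of positive point masses is given by Boole's identity. No such identity holds in the plane; see Anderson and Eiderman \cite{AE} for the Hausdorff content of the level sets. For area, \eqref{merg} and Minkowski's inequality show that a point mass maximizes convex functionals of $|\fC[\mu]|$. We prove that it also maximizes the integral of $\log^+|\fC[\mu]|$.

\begin{thm}\label{thm-log}
For every compactly supported complex measure $\mu$ and every $t>0$,
$$\int_\IC\log^+\frac{|\fC[\mu]|}{t}\dd A\le\frac{\|\mu\|^2}{2t^2}.$$
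Equality holds if and only if $\mu$ is a multiple of a point mass.
\end{thm}

\begin{cor}\label{cor-kolm}
Let $0<p<2$ and $0<A(E)<\infty$. Then
\begin{equation}\label{kolm}
\int_E|\fC[\mu]|^p\dd A\le\frac{2}{2-p}\,A(E)^{1-p/2}\|\mu\|^p,
\end{equation}
with equality for a point mass at the center of a disk $E$. Moreover,
\begin{equation}\label{weak}
A(\{|\fC[\mu]|\ge t\})\le e\,\frac{\|\mu\|^2}{t^2},\qquad t>0.
\end{equation}
\end{cor}

For $p\ge1$, \eqref{kolm} is a consequence of Minkowski's inequality, so the new range is $0<p<1$. The constant which \eqref{merg} gives in \eqref{weak} is $4$. We do not claim that $e$ is optimal.

Section~\ref{sec-2} contains five lemmas. Theorems~\ref{thm-main} and~\ref{thm-hankel} and their corollaries are proved in Section~\ref{sec-3}. Section~\ref{sec-4} gives examples related to complex data and to higher dimensions, and Section~\ref{sec-5} contains the proofs of Theorem~\ref{thm-log} and Corollary~\ref{cor-kolm}.

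\section{Preliminaries}\label{sec-2}

We shall use the following three classical results.

\begin{Thm}[Ahlfors and Beurling \cite{AB}; see also \cite{GK}]\label{thmA}
If $K$ is compact and $A(K)>0$, then $|\fC[\chi_K]|\le\sqrt{A(K)}$ on $\IC$. If equality holds at some point, then $K$ is a disk up to a set of area zero.
\end{Thm}

\begin{Thm}[Berger and Shaw \cite{BS}]\label{thmB}
Let $S$ be a bounded operator on a Hilbert space with $S^*S-SS^*\ge0$. Suppose that $\{r(S)h:r\in\Rat(\sigma(S))\}$ is dense for some vector $h$. Then $\tr(S^*S-SS^*)\le A(\sigma(S))$.
\end{Thm}

\begin{Thm}[Voiculescu \cite{Voi}]\label{thmC}
Let $N$ be a bounded normal operator on a separable Hilbert space and let $\varepsilon>0$. There is an operator $D$, diagonal in some orthonormal basis, such that $\|N-D\|_\HS<\varepsilon$.
\end{Thm}

If $g\in C_c^1(\IC)$, then $g=\fC[\db g]$, and Fubini's theorem gives
\begin{equation}\label{pair}
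\int g\dd\mu=-\int\db g\;\fC[\mu]\dd A.
\end{equation}
We write $\mu\in R(K)^\perp$ if $\mu$ is supported on $K$ and annihilates $\Rat(K)$. For a measure on $K$, this is equivalent to $\fC[\mu]=0$ off $K$. In that case the last integral in \eqref{pair} is taken over $K$, and the identity holds for all $g\in C^1(\IC)$.

\begin{lem}\label{lem-compact}
Let $\mu_n$ be measures on a fixed compact set with $\sup_n\|\mu_n\|<\infty$. If $\mu_n\to\mu$ weak$^*$, then $\fC[\mu_n]\to\fC[\mu]$ in $L^1(\ID_\rho)$ for every $\rho>0$.
\end{lem}

\begin{proof}
Replace the kernel $1/z$ by the continuous function $\bar z/\max\{|z|,\varepsilon\}^2$. This changes $\fC[\mu_n]$ by at most $2\varepsilon\|\mu_n\|$ in $L^1$, and similarly for $\mu$. The modified transforms converge pointwise and boundedly. Now let $\varepsilon\to0$.
\end{proof}

\subsection{An inequality for perturbation determinants}

We write $a\otimes b$ for the operator $h\mapsto\langle h,b\rangle a$, and $\langle Y,Z\rangle_\HS=\tr(Z^*Y)$. If $B$ is bounded and self-adjoint, then $\delta_BY=[B,Y]=BY-YB$ defines a bounded self-adjoint operator on the Hilbert--Schmidt class, and $e^{\delta_B}Y=e^BYe^{-B}$. Put
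$$\psi(x)=e^{2x}-1-2x,\qquad\phi(x)=\psi(x)/x^2.$$
Both functions are entire and nonnegative on $\IR$.

Let $N$ be a bounded normal operator. A bounded self-adjoint operator $B$ is called \emph{admissible} if $[B,N]$ is Hilbert--Schmidt. For such $B$ and for $T$ of finite rank, define
\begin{equation}\label{energy}
\begin{split}
\cE_N(B,T)={}&\big\langle\phi(\delta_B)[B,N],[B,N]\big\rangle_\HS\\
&+2\re\tr\big(N^*e^{2B}Te^{-2B}\big)+\|e^BTe^{-B}\|_\HS^2 .
\end{split}
\end{equation}

The next lemma is the main tool of the paper. Schur's inequality was applied to zeros of logarithmic derivatives by Pereira \cite{Pereira} and Malamud \cite{Malamud}. The idea of optimizing it over similarities goes back to Mirsky \cite{Mirsky}.

\begin{lem}\label{lem-det}
Let $\nu$ be a finite positive measure with compact support, and let $N=M_z$ on $L^2(\nu)$. Let $T=\sum_{j=1}^ka_j\otimes b_j$, and let $U(z)$ be the $k\times k$ matrix with entries $U_{ij}=\fC[a_j\bar b_i\nu]$. If $B$ is admissible and $\rho>\|N\|+1+2\|T\|$, then
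\begin{equation}\label{det}
\int_{\ID_\rho}\log|\det(I-U)|^2\dd A\le\cE_N(B,T).
\end{equation}
\end{lem}

The integrand is bounded above by an integrable function, so the left side is well defined in $[-\infty,\infty)$.

\begin{proof}
\emph{The matrix case.} Suppose first that $N$ is a normal operator on a finite-dimensional space, that $U_{ij}(z)=\langle(z-N)^{-1}a_j,b_i\rangle$, and that $\rho>\|N\|+\|T\|$. Then
$$\det(I-U(z))=\frac{\det(z-N-T)}{\det(z-N)}.$$
For $|\lambda|\le\rho$ we have $\int_{\ID_\rho}\log|z-\lambda|^2\dd A=|\lambda|^2+\rho^2\log\rho^2-\rho^2$. Hence the left side of \eqref{det} equals $\sum|\lambda_j|^2-\|N\|_\HS^2$, where $\lambda_j$ are the eigenvalues of $N+T$. They are also the eigenvalues of $e^B(N+T)e^{-B}$, and Schur's inequality gives
$$\sum|\lambda_j|^2\le\|e^{\delta_B}(N+T)\|_\HS^2 .$$
Since $N$ is normal, $\langle\delta_BN,N\rangle_\HS=\tr\big(B(NN^*-N^*N)\big)=0$. Therefore
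$$\|e^{\delta_B}N\|_\HS^2-\|N\|_\HS^2=\langle\psi(\delta_B)N,N\rangle_\HS=\langle\phi(\delta_B)\delta_BN,\delta_BN\rangle_\HS .$$
Expanding the square, we get $\|e^{\delta_B}(N+T)\|_\HS^2-\|N\|_\HS^2=\cE_N(B,T)$. This proves \eqref{det} for matrices.

\smallskip
\emph{Approximation.} Now let $N=M_z$. By Theorem~\ref{thmC}, there are diagonal operators $D_n$ with $\|N-D_n\|_\HS<1/n$. Choose finite-rank orthogonal projections $Q_n$, each onto a span of eigenvectors of $D_n$, so that $Q_n\to I$ strongly. Put
$$N_n=Q_nD_n,\qquad B_n=Q_nBQ_n,\qquad T_n=Q_nTQ_n .$$
The operators $N_n$ are normal and $\|N_n\|\le\|N\|+1$. We have $N_n\to N$, $N_n^*\to N^*$ and $B_n\to B$ strongly, and $T_n\to T$ in trace norm. Moreover,
$$[B_n,N_n]=Q_n[B,D_n]Q_n\longrightarrow[B,N]$$
in Hilbert--Schmidt norm. The operators $\delta_{B_n}$ are uniformly bounded and converge strongly to $\delta_B$ on the Hilbert--Schmidt class, so the same is true of $\phi(\delta_{B_n})$ and $\phi(\delta_B)$. It follows that each of the three terms of $\cE_{N_n}(B_n,T_n)$ converges to the corresponding term of $\cE_N(B,T)$.

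Let $U_n(z)$ be the matrix with entries $\langle(z-N_n)^{-1}Q_na_j,Q_nb_i\rangle$. These entries are the Cauchy transforms of the measures
$$g\mapsto\langle g(N_n)Q_na_j,Q_nb_i\rangle ,$$
which have uniformly bounded supports and variations. Testing on polynomials in $z$ and $\bar z$ shows that they converge weak$^*$ to $a_j\bar b_i\nu$. By Lemma~\ref{lem-compact}, $U_n\to U$ in $L^1(\ID_\rho)$.

\smallskip
\emph{Passage to the limit.} Fix $0<\varepsilon<1$. For a $k\times k$ matrix $V$ with eigenvalues $\xi_j$, put
$$L(V)=\frac1{2\pi}\int_0^{2\pi}\log\big|\det\big(I-(1+\varepsilon e^{i\theta})V\big)\big|^2\dd\theta=\sum_{j=1}^k\ell(\xi_j),$$
where $\ell(\xi)=2\log\max\{|1-\xi|,\varepsilon|\xi|\}$. The maximum is at least $\varepsilon/(1+\varepsilon)$, so $\ell$ is Lipschitz, and $\ell(0)=0$. Thus $L$ is continuous and $|L(V)|\le C\|V\|$. Also $L(V)\ge\log|\det(I-V)|^2$.

Apply the matrix case on the range of $Q_n$ to $(1+\varepsilon e^{i\theta})T_n$, and average over $\theta$. This gives
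$$\int_{\ID_\rho}L(U_n)\dd A\le\cE_{N_n}(B_n,T_n)+\varepsilon^2\|e^{B_n}T_ne^{-B_n}\|_\HS^2 .$$
Along a subsequence, $U_n\to U$ almost everywhere with an integrable majorant. By dominated convergence,
$$\int_{\ID_\rho}\log|\det(I-U)|^2\dd A\le\int_{\ID_\rho}L(U)\dd A\le\cE_N(B,T)+\varepsilon^2\|e^BTe^{-B}\|_\HS^2 .$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{The invariant subspace $R^2(K,\nu)$}

In the rest of this section, $\nu$ is a finite positive measure on a compact set $K$, $N=M_z$ on $L^2(\nu)$, and $P$ is the projection onto $R^2(K,\nu)$. Put
$$X=PN(I-P)=H_{\bar z}^*,\qquad\kappa=\|X\|_\HS^2 .$$
The following consequence of Theorem~\ref{thmB} is standard. For the connection between self-commutators and \eqref{alex}, see Axler and Shapiro \cite{AS}.

\begin{lem}\label{lem-bs}
We have $[P,N]=X$ and $\kappa\le A(K)$. In particular, $P$ is admissible.
\end{lem}

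\begin{proof}
The space $R^2(K,\nu)$ is invariant under $N$, so $NP=PNP$ and $[P,N]=X$. Let $S$ be the restriction of $N$ to this space. Then $\sigma(S)\subset K$, and the vectors $r(S)1$ with $r\in\Rat(K)$ are dense. Compressing the identity $N^*N=NN^*$ gives $S^*S-SS^*=XX^*$. Now apply Theorem~\ref{thmB}.
\end{proof}

Let $\mathcal T$ be the linear space of all finite sums
$$T=\sum_jr_j\otimes b_j,\qquad r_j\in\Rat(K),\quad b_j\perp R^2(K,\nu).$$
To such a sum we attach the measure $\mu_T=\sum_jr_j\bar b_j\nu\in R(K)^\perp$ and the function $u_T=\fC[\mu_T]$. Since $T=PT(I-P)$, formula \eqref{pair} gives
\begin{equation}\label{trace}
\tr(H_gT)=\tr(M_gT)=\int g\dd\mu_T=-\int_K\db g\;u_T\dd A,\qquad g\in C^1(\IC).
\end{equation}

\begin{lem}\label{lem-log}
Let $T\in\mathcal T$ and $\zeta\in\IC$, and put
$$m=\int_Ku_T\dd A,\qquad q(\zeta)=-2\re(\zeta m)+|\zeta|^2\|T\|_\HS^2 .$$
For every admissible $B$,
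\begin{equation}\label{logB}
\int_K\log|1-\zeta u_T|^2\dd A\le\cE_N(B,\zeta T).
\end{equation}
Moreover, if $\alpha>0$ and $\alpha\ge\kappa$, then $\alpha+q(\zeta)\ge0$ and
\begin{equation}\label{logalpha}
\int_K\log|1-\zeta u_T|^2\dd A\le\alpha\log\Big(1+\frac{q(\zeta)}{\alpha}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $U_{ij}=\fC[r_j\bar b_i\nu]$. If $z\notin K$, then $w\mapsto r_j(w)/(z-w)$ belongs to $\Rat(K)$, so $U(z)=0$. If $z\in K$, then $w\mapsto(r_j(w)-r_j(z))/(z-w)$ belongs to $\Rat(K)$. Hence
$$U_{ij}(z)=r_j(z)\,\fC[\bar b_i\nu](z)\qquad\text{for almost every }z\in K.$$
Thus $U(z)$ has rank at most one, and $\det(I-\zeta U)=1-\zeta\tr U=1-\zeta u_T$. Lemma~\ref{lem-det}, applied to $\zeta T$, gives \eqref{logB}.

Taking $g=\bar z$ in \eqref{trace}, we find
$$m=-\tr(N^*T)=-\tr(X^*T).$$
Therefore $|m|\le\sqrt\kappa\,\|T\|_\HS$, which shows that $\alpha+q(\zeta)\ge0$. Now let $B=\tau P$ with $\tau\in\IR$. Then $[B,N]=\tau X$, $\delta_BX=\tau X$ and $\delta_BT=\tau T$. Consequently
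\begin{equation}\label{tauP}
\cE_N(\tau P,\zeta T)=\psi(\tau)\kappa+e^{2\tau}q(\zeta)\le\psi(\tau)\alpha+e^{2\tau}q(\zeta).
\end{equation}
If $\alpha+q(\zeta)>0$, choose $\tau$ with $e^{2\tau}=\alpha/(\alpha+q(\zeta))$. The last expression then equals the right side of \eqref{logalpha}. If $\alpha+q(\zeta)=0$, let $\tau\to+\infty$.
\end{proof}

\subsection{An $L^1$ estimate for real parts}

We need the classical formula
\begin{equation}\label{line}
\int_0^\infty\log\Big|1+\frac{\xi^2}{t^2}\Big|\dd t=\pi|\re\xi|,\qquad\xi\in\IC
\end{equation}
(compare its use in \cite{ESS}). It is elementary for $\xi>0$, and it extends to $\re\xi>0$ by analytic continuation of $\int_0^\infty\log(1+\xi^2/t^2)\dd t$. The bounds
$$\big|1-|\xi|^2/t^2\big|\le|1+\xi^2/t^2|\le1+|\xi|^2/t^2$$
allow us to pass to imaginary $\xi$ by dominated convergence. They also show that the absolute value of the integrand in \eqref{line} has integral at most $C|\xi|$.

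\begin{lem}\label{lem-L1}
For every $T\in\mathcal T$,
$$\int_K|\re u_T|\dd A\le\sqrt\kappa\,\|T\|_\HS\qquad\text{and}\qquad\int_K|u_T|\dd A\le\frac\pi2\sqrt\kappa\,\|T\|_\HS .$$
\end{lem}

\begin{proof}
Let $\alpha>0$, $\alpha\ge\kappa$, and put $\beta=\|T\|_\HS/\sqrt\alpha$. For $t>0$, add the inequalities \eqref{logalpha} for $\zeta=i/t$ and $\zeta=-i/t$. We obtain
\begin{equation}\label{two}
\begin{split}
2\int_K\log\Big|1+\frac{u_T^2}{t^2}\Big|\dd A&\le\alpha\log\bigg[\Big(1+\frac{\beta^2}{t^2}\Big)^2-\frac{4(\im m)^2}{\alpha^2t^2}\bigg]\\
&\le2\alpha\log\Big(1+\frac{\beta^2}{t^2}\Big).
\end{split}
\end{equation}
Integrate over $t$. Since $u_T$ is integrable, Fubini's theorem applies, and \eqref{line} gives
$$\int_K|\re u_T|\dd A\le\alpha\beta=\sqrt\alpha\,\|T\|_\HS .$$
Letting $\alpha$ decrease to $\kappa$ proves the first estimate. For the second, apply the first to $e^{i\theta}T$ and use that the mean of $|\re(e^{i\theta}\xi)|$ over $\theta$ is $\frac2\pi|\xi|$.
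\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-hankel}}\label{sec-3}

\subsection*{Proof of Theorem \ref{thm-main}}
There are four steps.

\step{1}{Annihilating measures.}

Let $K$ be compact and $0\ne\mu\in R(K)^\perp$. Put $\nu=|\mu|$ and write $\mu=\bar b\nu$ with $|b|=1$. Then $b\perp R^2(K,\nu)$, so $T=1\otimes b$ belongs to $\mathcal T$. We have $\mu_T=\mu$ and $\|T\|_\HS=\|\mu\|$. Lemmas~\ref{lem-bs} and~\ref{lem-L1} give
\begin{equation}\label{ann}
\begin{split}
\int_K|\re\fC[\mu]|\dd A&\le\sqrt{A(K)}\,\|\mu\|,\\
\int_K|\fC[\mu]|\dd A&\le\frac\pi2\sqrt{A(K)}\,\|\mu\| .
\end{split}
\end{equation}

\step{2}{Existence of the solution.}

Let $u\in C_c^\infty(\Omega)$ and let $K$ be its support. The measure $\mathrm{d}\mu=\db u\dd A$ has Cauchy transform $u$, so it belongs to $R(K)^\perp$. Hence \eqref{ann} implies \eqref{dual}.

Let $f$ be real, and choose $\theta$ so that $e^{i\theta}\int fu\dd A\ge0$. Applying \eqref{dual} to $e^{i\theta}u$, we get
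$$\Big|\int_\Omega fu\dd A\Big|=\int_\Omega f\re(e^{i\theta}u)\dd A\le\sqrt{A(\Omega)}\,\|f\|_\infty\|\db u\|_1 .$$
Thus $\db u\mapsto-\int fu\dd A$ is a well-defined complex-linear functional on a subspace of $L^1(\Omega,\mathrm{d}A)$, of norm at most $\sqrt{A(\Omega)}\,\|f\|_\infty$. By the Hahn--Banach theorem, it is represented by a function $v$ with $\|v\|_\infty\le\sqrt{A(\Omega)}\,\|f\|_\infty$. This means that $\db v=f$. The function $v$ has a continuous representative, since locally it differs from the Cauchy transform of a bounded function by an analytic function.

For complex $f$, use the second inequality in \eqref{ann} in the same way.

\step{3}{The case of a disk.}

If $\db v=1$ in $\ID_R$, then $\int_{|z|=r}v\dd z=2\pi ir^2$ for all $r<R$. Hence $\|v\|_\infty\ge R$, and $c_\IR(\ID_R)=R$.

\step{4}{Strict inequality for other sets.}

For a compact set $K$ with $A(K)>0$, put
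$$M(K)=\sup\Big\{\int_K|\re\fC[\mu]|\dd A:\ \mu\in R(K)^\perp,\ \|\mu\|\le1\Big\}.$$
The supremum is attained, by weak$^*$ compactness and Lemma~\ref{lem-compact}. By Step 1, $M(K)\le\sqrt{A(K)}$.

\medskip
\noindent\textbf{Claim.} \emph{If $M(K)=\sqrt{A(K)}$, then $K$ is a disk up to a set of area zero.}
\smallskip

Let $\mu$ be extremal, so that $\|\mu\|=1$. Take $\nu$, $b$ and $T=1\otimes b$ as in Step 1. Then $1$ and $b$ are unit vectors of $L^2(\nu)$. Consider the proof of Lemma~\ref{lem-L1} with $\alpha=A(K)$. The two ends of \eqref{two} have the same finite integral over $t$, so they are equal for almost every $t$. Fix such a $t$ and put $\zeta=i/t$. Then $\im m=0$, $q(\zeta)=t^{-2}$, and equality holds in \eqref{logalpha}.

The number $\tau$ chosen after \eqref{tauP} is negative. In particular, $\psi(\tau)>0$ and $\psi'(\tau)\ne0$. Equality in \eqref{logalpha} therefore has two consequences. First, $\kappa=A(K)$. Second, by \eqref{logB}, the operator $\tau P$ minimizes $\cE_N(B,\zeta T)$ among all admissible $B$.

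Introduce the mutually orthogonal projections
$$\Pi_1=1\otimes1,\quad\Pi_2=P-\Pi_1,\quad\Pi_3=I-P-\Pi_4,\quad\Pi_4=b\otimes b,$$
and, for real $s$, let
$$B_s=\sum_{i=1}^4\beta_i\Pi_i,\qquad(\beta_1,\beta_2,\beta_3,\beta_4)=(\tau,\ \tau-s,\ s,\ 0).$$
This operator differs from $(\tau-2s)P+sI$ by an operator of finite rank, so it is admissible, and $B_0=\tau P$. For $i\ne j$, the numbers $d_{ij}=\|\Pi_iN\Pi_j\|_\HS^2$ are finite. They vanish when $i\in\{3,4\}$ and $j\in\{1,2\}$. Since $T=\Pi_1T\Pi_4$, formula \eqref{energy} gives
$$\cE_N(B_s,\zeta T)=\sum_{i\ne j}\psi(\beta_i-\beta_j)\,d_{ij}+e^{2\tau}q(\zeta).$$
The derivative at $s=0$ must vanish. As $\psi'(0)=0$, this says that
$$-\psi'(\tau)\,(d_{13}+d_{24}+2d_{23})=0 .$$
Hence $X=\Pi_1N\Pi_4$, and
$$\sqrt{A(K)}=\|X\|_\HS=|\langle Nb,1\rangle|=\Big|\int\bar z\dd\mu\Big|=|m| .$$
On the other hand, $m=-\int\fC[\chi_K]\dd\mu$ by Fubini's theorem, and $\fC[\chi_K]$ is continuous. So $|\fC[\chi_K]|\ge\sqrt{A(K)}$ at some point of $K$, and the Claim follows from Theorem~\ref{thmA}.

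\smallskip
Finally, let $\Omega$ be bounded with $A(\partial\Omega)=0$. The measures used in Step 2 belong to $R(\overline\Omega)^\perp$, so that argument gives $c_\IR(\Omega)\le M(\overline\Omega)$. If $c_\IR(\Omega)=\sqrt{A(\Omega)}$, then by the Claim $\overline\Omega$ agrees with a closed disk $\Delta$ up to a null set. Since $\overline\Omega$ is closed, it contains $\Delta$. The open set $\Omega\setminus\Delta$ is null, hence empty. Thus $\overline\Omega=\Delta$. \qed

\subsection*{Proof of Theorem \ref{thm-hankel}}
Put $C=\sqrt\kappa\,\max_K|\db g|$ if $\db g$ is real on $K$, and $C=\frac\pi2\sqrt\kappa\,\max_K|\db g|$ otherwise. By \eqref{trace} and Lemma~\ref{lem-L1},
$$|\re\tr(H_gT)|\le C\|T\|_\HS,\qquad T\in\mathcal T .$$
Choose an orthonormal basis $\{r_j\}$ of $R^2(K,\nu)$ consisting of elements of $\Rat(K)$, and let $T=\sum_{j\le n}r_j\otimes H_gr_j\in\mathcal T$. Then
$$\tr(H_gT)=\sum_{j\le n}\|H_gr_j\|^2=\|T\|_\HS^2 .$$
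Hence these sums are at most $C^2$, and $\|H_g\|_\HS\le C$. It remains to recall that $\sqrt\kappa=\|H_{\bar z}\|_\HS\le\sqrt{A(K)}$. \qed

\subsection*{Proof of Corollary \ref{cor-rat}}
By the Hahn--Banach theorem and \eqref{pair},
$$\dist_{C(K)}(g,R(K))=\sup\Big\{\re\int_K\db g\;\fC[\mu]\dd A:\ \mu\in R(K)^\perp,\ \|\mu\|\le1\Big\}.$$
Both inequalities now follow from \eqref{ann}. If $A(K)>0$ and $\db g$ is real on $K$, the supremum is at most $M(K)\max_K|\db g|$. By the Claim, $M(K)<\sqrt{A(K)}$ unless $K$ is a disk up to a null set. In the latter case $K$ contains a closed disk of the same area, and $g=\bar z$ gives equality as in Step 3. \qed

\subsection*{Proof of Corollary \ref{cor-poisson}}
Let $v$ be the continuous solution from Step 2. Since $f$ is real,
$$\mathrm{d}\,\re(v\dd z)=\re(2if)\dd x\wedge\mathrm{d}y=0$$
in the sense of distributions. As $\Omega$ is simply connected, there is a real function $U\in C^1(\Omega)$ with $\mathrm{d}U=\frac12\re(v\dd z)$. Then $4\partial U=v$, so $\Delta U=f$ and $|\nabla U|=|v|/2$. For $f=1$ on a disk, the divergence theorem shows that the constant cannot be lowered. \qed

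\section{Some examples related to complex data and higher dimensions}\label{sec-4}

Theorem~\ref{thm-main} shows that
$$1\le\sup_\Omega\frac{c_\IC(\Omega)}{\sqrt{A(\Omega)}}\le\frac\pi2 .$$
We expect the supremum to be $1$, but we have not proved this. The first two remarks indicate why the complex case is different. In both, $K=\overline\ID$ and $\sigma$ is normalized arc length on the unit circle.

\begin{rem}
The measure $\mu=\delta_0-\sigma$ belongs to $R(K)^\perp$, and $\fC[\mu]=\chi_\ID/z$. Therefore
$$\int_K|\fC[\mu]|\dd A=2=\|\mu\| .$$
So the inequality $\int_K|\fC[\mu]|\dd A\le\sqrt{A(K)}\,\|\mu\|$, if true, has extremals for which $\fC[\mu]$ is not constant on the disk. The corresponding datum is $f=z/|z|$, with the solution $v=2|z|-1$.
\end{rem}

\begin{rem}
Theorem~\ref{thm-hankel} does not hold with constant $1$ for complex data. Let $\nu=\delta_0+\sigma$. Let $b$ equal $1$ on the unit circle and $-1$ at the origin. Both $b$ and $\bar z$ are orthogonal to $R^2(K,\nu)$. For $0<\varepsilon<e^{-4}$, put
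$$T=\tfrac12\,(1\otimes\bar z)+\tfrac12\,(z\otimes b)+\varepsilon\,(1\otimes b).$$
The three terms are orthogonal, so $\|T\|_\HS^2=1+4\varepsilon^2$. Also $\mu_T=z\sigma+\varepsilon(\sigma-\delta_0)$, and hence $u_T=-1-\varepsilon/z$ in $\ID$.

The mean of $|u_T|$ over the circle $|z|=r$ is at least $1$ for $r<\varepsilon$. For $r>\varepsilon$ it is at least $1+\varepsilon^2/(4r^2)$, by Parseval's formula for $(1+\varepsilon/z)^{1/2}$. Consequently
$$\int_K|u_T|\dd A\ge1+\frac{\varepsilon^2}{2}\log\frac1\varepsilon>\|T\|_\HS .$$
Choose $f\in C_c^\infty(\ID)$ with $|f|\le1$ and $|\int fu_T\dd A|>\|T\|_\HS$, and let $g=\fC[f]$. By \eqref{trace}, $\|H_g\|_\HS>1=\sqrt{A(K)}$, although $|\db g|\le1$.
\end{rem}

\begin{rem}
Unlike Alexander's inequality, Corollary~\ref{cor-poisson} does not extend to all dimensions. On the unit ball of $\IR^n$, its analogue would give a solution of $\Delta U=f$ with $|\nabla U|\le\|f\|_\infty/n$.

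Take $f=\operatorname{sgn}x_1$, and let $\omega_n$ be the volume of the unit ball. For any solution $U$, the Laplacian of $\partial_1U$ is twice the surface measure on $\{x_1=0\}$. Hence the mean of $\partial_1U$ over the sphere $|x|=r$ equals $\partial_1U(0)+2r\omega_{n-1}/(n\omega_n)$. It follows that
$$\sup|\nabla U|\ge\frac{\omega_{n-1}}{n\,\omega_n},$$
and this exceeds $1/n$ for $n\ge6$.
\end{rem}

\section{Proof of Theorem \ref{thm-log}}\label{sec-5}

We may assume that $\mu\ne0$. Put $u=\fC[\mu]$, $\nu=|\mu|$, $\mu=\bar b\nu$ with $|b|=1$, and $T=1\otimes b$. Take $\rho>\|N\|+1+2\|\mu\|/t$, so that $|u|<t$ outside $\ID_\rho$. For $|\zeta|=1/t$, Lemma~\ref{lem-det} with $B=0$ gives
\begin{equation}\label{Bzero}
\int_{\ID_\rho}\log|1-\zeta u|^2\dd A\le\cE_N(0,\zeta T)=2\re\Big(\zeta\int\bar z\dd\mu\Big)+\frac{\|\mu\|^2}{t^2}.
\end{equation}
By Jensen's formula, the mean of $\log|1-\zeta u|$ over the circle $|\zeta|=1/t$ is $\log^+(|u|/t)$. Averaging \eqref{Bzero} over this circle proves the inequality. A direct computation shows that a point mass gives equality.

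Conversely, suppose that equality holds. Then \eqref{Bzero} is an equality for almost every $\zeta$ on the circle. Let $B$ be self-adjoint and of finite rank. By Lemma~\ref{lem-det}, for such $\zeta$ the function $s\mapsto\cE_N(sB,\zeta T)$ has a minimum at $s=0$. The first term in \eqref{energy} is $O(s^2)$, so differentiation gives
$$4\re\big(\zeta\tr(N^*[B,T])\big)+2t^{-2}\tr(T^*[B,T])=0 .$$
The second term does not depend on $\zeta$. Hence
$$\tr(N^*[B,T])=\tr(B[T,N^*])=0 .$$
As $B$ is arbitrary, $N^*T=TN^*$. Applying this identity to the vector $b$, we find that $\bar z$ is constant $\nu$-almost everywhere. Thus $\mu$ is a multiple of a point mass. \qed

\subsection*{Proof of Corollary \ref{cor-kolm}}
Let $\mu\ne0$ and $u=\fC[\mu]$. For $s\ge0$ and $t>0$,
$$(s^p-t^p)_+=p\,t^p\log^+\frac st+p^2\int_t^\infty\tau^{p-1}\log^+\frac s\tau\dd\tau .$$
Put $s=|u|$ and integrate. Theorem~\ref{thm-log} gives
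$$\int_E|u|^p\dd A\le t^pA(E)+\int_\IC(|u|^p-t^p)_+\dd A\le t^pA(E)+\frac{p}{2-p}\,t^{p-2}\|\mu\|^2 .$$
The choice $t=\|\mu\|/\sqrt{A(E)}$ proves \eqref{kolm}. The stated case of equality is checked in polar coordinates.

Finally, $\log^+(\sqrt e\,|u|/t)\ge\frac12$ on the set $\{|u|\ge t\}$. Theorem~\ref{thm-log}, applied with $t/\sqrt e$ in place of $t$, now gives \eqref{weak}. \qed

\end{document}
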